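\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title[Radial blow-up for the logarithmic Keller--Segel system]{The first critical exponent as the threshold of radial blow-up for the logarithmic Keller--Segel system in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions of the system
\[ u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln v),\qquad 0=\Delta v-v+u \]
in a ball $B_R\subset\R^N$ with Neumann conditions. Its equilibria solve the Lin--Ni--Takagi problem. For $N=3,4$ we prove that the threshold for blow-up is the Sobolev exponent $\chi_*=\frac{N+2}{N-2}$: all radial solutions are global and bounded if $\chi<\chi_*$, and concentrated data blow up in finite time if $\chi>\chi_*$. This closes, in these dimensions, a gap left by Nagai and Senba in 1998. Boundedness below $\chi_*$ also holds for $N=5,6$. At $\chi=\chi_*$ and $N=3$, boundedness and blow-up are separated by the exceptional radius $R^*$ of the stationary theory. At $\chi=\chi_*$ and $N=4$, all radial solutions are global and concentrated ones blow up in infinite time by forming a bubble.
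\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Fix $N\ge3$, $R>0$ and $\chi>0$, and denote by $B_R\subset\R^N$ the ball of radius $R$ centred at the origin. This paper concerns the parabolic-elliptic Keller--Segel system with logarithmic sensitivity
\begin{equation}\label{KS}
\left\{\begin{aligned}
u_t&=\Delta u-\chi\nabla\cdot(u\nabla\ln v) &&\text{in } B_R\times(0,T),\\
0&=\Delta v-v+u &&\text{in } B_R\times(0,T),\\
\partial_\nu u&=\partial_\nu v=0 &&\text{on } \partial B_R\times(0,T),\\
u(\cdot,0)&=u_0 &&\text{in } B_R.
\end{aligned}\right.
\end{equation}
Here $u$ is a density of cells and $v$ is the concentration of the signal they emit \cite{KS70}. Throughout, $u_0\in C^0(\overline{B_R})$ is \emph{radial}, nonnegative and not identically zero. Then \eqref{KS} has a unique classical solution on a maximal interval $[0,T)$. It is radial, it is smooth and positive for $t>0$, it conserves $\int u$, and it is unbounded if $T<\infty$; see \cite{NS98,FWY15}. We say that it \emph{blows up} if $\sup_{t<T}\|u(t)\|_\infty=\infty$, in finite or infinite time according to the value of $T$. The system is invariant under $(u,v)\mapsto(cu,cv)$, so there is no critical mass. The basic question is for which $\chi$ blow-up can occur.

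At a positive equilibrium $u=cv^\chi$, and a multiple of $v$ solves the Lin--Ni--Takagi problem \cite{LNT88}
\begin{equation}\label{LNT}
-\Delta v+v=v^{\chi}\ \text{ in } B_R,\qquad \partial_\nu v=0\ \text{ on }\partial B_R.
\end{equation}
Bonheure, Casteras and Premoselli \cite{BCP22} classified the radial finite-energy solutions of \eqref{LNT} that blow up as $\chi$ tends to
\[ \chi_*=\frac{N+2}{N-2}. \]
They noted that the significance of such equilibria for the evolution was not understood, and they expected bubbling to matter there too.

The known results on \eqref{KS} do not single out $\chi_*$. Nagai and Senba \cite{NS98} proved that radial solutions are global if $\chi<\frac2{N-2}$ and that some blow up in finite time if $\chi>\frac{2N}{N-2}$. For $N=3$ this leaves the interval $[2,6]$. Without symmetry, solutions are bounded if $\chi<\frac2N$ \cite{FWY15}, and for every $\chi$ in the plane \cite{FS16}. A natural candidate for the threshold is $\frac N{N-2}$. Generalized solutions exist below this value \cite{Bla20}, and it is the relevant one for the fully parabolic system when the cells relax much faster than the signal \cite{FS18,Win22}. To our knowledge the threshold for \eqref{KS} has not been determined in any dimension $N\ge3$. Our first result shows that radial solutions remain bounded well beyond $\frac N{N-2}$.

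\begin{thm}[Subcritical case in dimensions $3\le N\le6$]\label{thsub}\mbox{ }\\
Let $3\le N\le6$ and $\chi<\chi_*$. For every $R>0$, every radial solution of \eqref{KS} is global and bounded.
\end{thm}

We call $u_0$ \emph{$\delta$-concentrated} if $\int|x|^2u_0\le\delta\int u_0$. The next result shows that Theorem \ref{thsub} is sharp in dimensions three and four.

\begin{thm}[Supercritical case in dimensions $N=3,4$]\label{thsuper}\mbox{ }\\
Let $N\in\{3,4\}$, $\chi>\chi_*$ and $R>0$. There is $\delta>0$ such that every radial solution with $\delta$-concentrated initial datum blows up in finite time.
\end{thm}

The radial threshold is therefore $\chi=5$ for $N=3$ and $\chi=3$ for $N=4$. At the threshold the answer depends on the dimension and on the radius. Let $R^*\approx1.2$ be the positive solution of $R\tanh R=1$. It is the radius at which the mass of the three-dimensional Neumann Green's function of $-\Delta+1$ vanishes at the centre; see \eqref{green3}.

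\begin{thm}[Critical case in dimension $N=3$]\label{thcrit3}\mbox{ }\\
Let $N=3$ and $\chi=5$.
\begin{itemize}
\item If $R<R^*$, every radial solution of \eqref{KS} is global and bounded.
\item If $R>R^*$, there is $\delta>0$ such that every radial solution with $\delta$-concentrated initial datum blows up, in finite or infinite time.
\end{itemize}
\end{thm}

\begin{thm}[Critical case in dimensions $4\le N\le6$]\label{thcrit4}\mbox{ }\\
Let $4\le N\le6$, $\chi=\chi_*$ and $R>0$. Every radial solution of \eqref{KS} is global. If $N=4$, there is $\delta>0$ such that every radial solution with $\delta$-concentrated initial datum of mass $m$ blows up in infinite time. More precisely, $u(t)\rightharpoonup m\delta_0$ as $t\to\infty$, and there are $t_j\to\infty$ and $\ell_j\to0$ such that, weakly as measures,
\begin{equation}\label{bubble}
\ell_j^N\,u(\ell_jz,t_j)\rightharpoonup\frac{Nm}{|\mathbb S^{N-1}|}\,(1+|z|^2)^{-\frac{N+2}2}.
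\end{equation}
\end{thm}

The limit in \eqref{bubble} is a multiple of $B_0^{\chi_*}$, where $B_0=(1+|z|^2)^{-\frac{N-2}2}$ is the standard bubble. So the bubbles of the stationary theory do appear in the dynamics. The table summarizes the results.

\begin{center}\small
\begin{tabular}{|c|c|l|l|}
\hline
$N$ & $\chi<\chi_*$ & $\chi=\chi_*$ & $\chi>\chi_*$\\ \hline
$3$ & bounded & bounded if $R<R^*$ & finite-time blow-up occurs\\
 & & blow-up occurs if $R>R^*$ & \\ \hline
$4$ & bounded & global; bubbling occurs as $t\to\infty$ & finite-time blow-up occurs\\ \hline
$5,6$ & bounded & global & blow-up if $\chi>\frac{2N}{N-2}$ \cite{NS98}\\ \hline
\end{tabular}
\end{center}

Several questions are not settled here: the radius $R=R^*$, the finiteness of $T$ in Theorem \ref{thcrit3}, blow-up for $N=5,6$ and $\chi_*\le\chi\le\frac{2N}{N-2}$, and the dimensions $N\ge7$. We do not treat nonradial solutions or the fully parabolic system.

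\medskip

As in \cite{JL92,NS98}, we work with the mass $M(r,t)$ contained in $B_r$. Its equation is nonlocal because of the factor $1/v$ in the drift, and we know no comparison principle for $M$ itself. Both halves of the proof rest on one algebraic identity, \eqref{key} below, which is a pointwise form of Pohozaev's identity.

For boundedness we pair $M$ with $F=\int_0^rs^{3-N}M^{2-2/N}ds$. At each radius we consider the bubble that has the same values of $M$ and $F$, and we show that its central density obeys a maximum principle when $N\le6$. Comparing a derived profile with that of an explicit model is in the spirit of the isoperimetric comparison of Andrews and Bryan \cite{AB10}. For blow-up we use the moment method of \cite{NS98}, but we replace the second moment by a nonlinear one for which the bubble is the equality case.

\subsection{Relation with the stationary analysis of \eqref{LNT}}

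Our proofs do not use \cite{BCP22}, but the two pictures fit together. Consider positive radial finite-energy solutions of \eqref{LNT} that blow up with zero weak limit as $\chi\to\chi_*$. It is shown in \cite{BCP22} that for $N=3$ they can come from $\chi<\chi_*$ only if $R\ge R^*$, and from $\chi>\chi_*$ only if $R\le R^*$. For $N=4$ they come only from $\chi<\chi_*$. The radius $R^*$ also appears in the constructions of \cite{dPMRW19}.

Our theorems suggest the following interpretation. Two effects act on a concentrated bubble. The first is the sign of $\chi-\chi_*$. The second comes from the term $-v$ and the boundary: it pushes towards concentration if $N=4$ or if $N=3$ and $R>R^*$, and away from it if $N=3$ and $R<R^*$. The stationary bubbles above occur where the two effects are opposite. A change of behaviour between $N=6$ and $N=7$ is also common to \cite{BCP22} and to our argument; see Remark \ref{remdim}.

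\subsection{Organization of the paper}

Section \ref{apriori} contains the basic identity and the comparison with bubbles, Proposition \ref{contact}. In Section \ref{nobu} we prove Theorem \ref{thsub} and the first assertions of Theorems \ref{thcrit3} and \ref{thcrit4}. In Section \ref{bu} we prove the virial identity, Theorem \ref{thsuper} and the remaining assertions.

\section{A priori analysis of radial solutions of \eqref{KS}}\label{apriori}

\subsection{Preliminaries and notation}

We set
\[ n=N-2,\qquad \beta=\frac nN,\qquad q=1+\beta,\qquad \lambda=\frac{\chi}{\chi_*}. \]
A subscript $\sigma$ stands for $r\partial_r$, and $\int_0^rf\,d\sigma$ means $\int_0^rf(s)\frac{ds}s$. Unless stated otherwise, the positive constants $c,C$ depend only on $N,R,\chi$. After an arbitrarily small shift of time, $u$ is smooth and positive on $\overline{B_R}\times[0,T)$. Let
\[ M(r,t)=\int_0^ru\,s^{N-1}ds,\qquad h=\frac{M_\sigma}M,\qquad g=-\frac{v_\sigma}v,\qquad a=\frac M{r^nv}. \]
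By homogeneity we assume that $M(R,t)=1$. Integrating the first equation of \eqref{KS} over $B_r$, and differentiating $a$, we get
\begin{equation}\label{eqM}
r^2\frac{M_t}M=h_\sigma+h(h-N)+\chi gh,\qquad a_\sigma=a(h-n+g).
\end{equation}

Let $\varphi$ be the regular radial solution of $\Delta\varphi=\varphi$ with $\varphi(0)=1$. It is increasing and $\varphi\le1+Cr^2$. Let $\Gamma>0$ be the Neumann Green's function of $-\Delta+1$ with pole at $0$, normalized by $r^{N-1}\Gamma'\to-1$ as $r\to0$, and let $\gamma=-\Gamma_\sigma/\Gamma$. Then $\Gamma$ is decreasing and
\begin{equation}\label{green}
-r^{N-1}\Gamma'=1-\int_0^r\Gamma s^{N-1}ds=1-O(r^2),\qquad cr^{-n}\le\Gamma\le\Gamma(R)+\frac{r^{-n}}n.
\end{equation}
For $N=3$,
\begin{equation}\label{green3}
\Gamma=\frac{\cosh r+H\sinh r}r,\qquad H=\frac{\cosh R-R\sinh R}{R\cosh R-\sinh R},
\end{equation}
so the mass $H$ has the sign of $R^*-R$. In every dimension, variation of constants gives
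\begin{equation}\label{repr}
v(r)=\Gamma(r)\int_0^r\varphi\,dM+\varphi(r)\int_r^R\Gamma\,dM.
\end{equation}

\begin{lem}\label{lemv}
Let $\underline v(r)=\int_0^R\Gamma(\max(r,s))\,dM(s)=\Gamma(R)+\int_r^R|\Gamma'|M\,ds$. Then
\[ \underline v\le v\le\varphi\,\underline v,\qquad -Cr^2\le g\le\gamma\le C,\qquad 0\le a\le\frac1{r^n\Gamma}\le C,\qquad 0\le a-g\le Cr^2. \]
\end{lem}

\begin{proof}
The bounds on $v$ follow from \eqref{repr}, and $v\ge\Gamma M$ gives the bound on $a$. Differentiating \eqref{repr} shows that $g$ is a convex combination of $\gamma$ and $-\varphi_\sigma/\varphi$, with weights proportional to the two terms of \eqref{repr}. This bounds $g$ and shows that $v/\Gamma$ is nondecreasing. Hence $\int_0^rvs^{N-1}ds\le Cr^Nv(r)$. The second equation of \eqref{KS} gives $a-g=r^{-n}v^{-1}\int_0^rvs^{N-1}ds$, and the last bound follows.
\end{proof}

\subsection{A Pohozaev-type inequality}

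Let $k$ be any $C^1$ function of $r$ and let $D=\beta h-n+k$. Expanding both sides and using $\beta\chi_*=2-\beta$, one finds
\begin{equation}\label{key}
D_\sigma+(h-k)D=\beta\big(h_\sigma+h(h-N)+\chi_*kh\big)+k_\sigma-k(h-n+k).
\end{equation}
We define
\[ W=r^{-n}M^q,\qquad F(r,t)=\int_0^rs^{3-N}M^q\,ds=\int_0^rs^2W\,d\sigma. \]

\begin{prop}\label{propF}
Let $\chi\le\chi_*$ and $D=\beta h-n+\lambda a$. For $0<r\le R$,
\begin{equation}\label{ineqF}
F_t\le\frac q\beta\Big(WD-\int_0^rW\big(D^2+\lambda(1-\lambda)a^2\big)d\sigma\Big)+CF.
\end{equation}
\end{prop}

\begin{proof}
Take $k=\lambda a$ in \eqref{key}. By \eqref{eqM},
\[ k_\sigma-k(h-n+k)=k(g-k)=\lambda(1-\lambda)a^2-\lambda a(a-g). \]
Since $\chi g\le\chi_*k$ and $a(a-g)\le Cr^2$, we obtain
\[ \beta r^2\frac{M_t}M\le D_\sigma+(h-k)D-\lambda(1-\lambda)a^2+Cr^2. \]
Now $W_\sigma=(qh-n)W=(h-k+D)W$, so $W(D_\sigma+(h-k)D)=(WD)_\sigma-WD^2$. We multiply by $qW/\beta$ and integrate, using $W=O(r^N)$ at the origin.
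\end{proof}

\subsection{Comparison with bubbles}

For $\rho,\ell>0$, the mass function and the Newtonian potential of the bubble of scale $\ell$ and central density $N\rho$ are
\begin{equation}\label{Mb}
M_b(s)=\frac{m_b\,s^N}{(\ell^2+s^2)^{N/2}},\qquad v_b(r)=\int_r^\infty M_b\,s^{1-N}ds=\frac{m_b}{n(\ell^2+r^2)^{n/2}},
\end{equation}
where $m_b=\rho\ell^N$. For $X>0$ let
\[ J(X)=\int_0^1\frac{\theta^{N+1}\,d\theta}{(X+\theta^2(1-X))^{N-1}},\qquad A(X)=X^{N-1}J(X), \]
\[ \kappa(X)=\frac{N+2}{N-1}X^{3-N}A'(X),\qquad Z(X)=qA(X)-\frac2NXA'(X). \]
The function $J$ is decreasing, with $J(1)=\frac1{N+2}$ and $J(0^+)=\int_0^1\theta^{3-N}d\theta\in(0,\infty]$.

\begin{lem}\label{lemA}
The function $A$ is an increasing diffeomorphism of $(0,\infty)$, and
\begin{equation}\label{odeA}
2X(1-X)A'=(N+2)A-X^{N-1}.
\end{equation}
For $0<X\le1$ we have $X^{N-1}\le(N+2)A$, and:
\begin{itemize}
\item[(i)] if $N\le6$, then $\kappa\le\frac{N+2}{N+4}$, with equality at $X=1$;
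\item[(ii)] if $N=3$, then $A\le X^2$ and $\kappa\le5X$;
\item[(iii)] if $N\ge4$, then $Z\ge cX^{\frac{N+2}2}$ and $A\le CX^{\frac{N+2}2}\ln\frac2X$.
\end{itemize}
\end{lem}

\begin{proof}
With $z=\frac1X-1$ we have $A=\int_0^1\theta^{N+1}(1+\theta^2z)^{1-N}d\theta$. This gives the first assertion, and \eqref{odeA} follows from an integration by parts in $\theta$. Write $Q=X+\theta^2(1-X)$. Differentiation gives
\[ \kappa=(N+2)X\int_0^1\theta^{N+3}Q^{-N}d\theta,\qquad Z=qX^N\int_0^1\theta^{N+1}(1-\theta^2)Q^{-N}d\theta. \]
For $X\le1$ we have $\max(X,\theta^2)\le Q\le\min(1,X+\theta^2)$. This gives the lower bound on $A$ and (ii), and it gives (iii) after splitting the integrals at $\theta=\sqrt X$. The substitution $\tau=\theta^2/Q$, for which $d\tau=2X\theta Q^{-2}d\theta$, yields
\begin{equation}\label{kappa}
\kappa=\frac{N+2}2\int_0^1\tau^{N-2}\theta^{6-N}d\tau.
\end{equation}
Since $\theta^2\le\tau$, with equality when $X=1$, we obtain (i).
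\end{proof}

Let $\rho(t)>0$ be nondecreasing and of class $C^1$. We define
\[ X=\Big(\frac M{\rho r^N}\Big)^{2/N},\qquad Y=\frac F{\rho^qr^{N+2}},\qquad \Psi=Y-A(X). \]
These are smooth functions of $(r^2,t)$ on $[0,R^2]\times[0,T)$, and
\begin{equation}\label{YX}
\frac Y{X^{N-1}}=\frac F{r^2W}=\int_0^1\theta^{3-N}\Big(\frac{M(\theta r)}{M(r)}\Big)^qd\theta.
\end{equation}
Thus $\Psi$ vanishes identically when $M$ is one of the functions $M_b$. Informally, $\Psi\le0$ says that the bubble matching $M$ and $F$ at the radius $r$ has central density at most $N\rho$.

\begin{prop}\label{contact}
Let $3\le N\le6$ and $\chi\le\chi_*$, and let $\rho(0)$ be large, depending on $u_0$. One of the following holds.

$1)$ We have $\Psi<0$ on $[0,R]\times[0,T)$. In this case, if $\rho$ is bounded on $[0,T)$, so is $u$.

$2)$ There are a \emph{contact point} $(r,t)$ and $0<\ell\le\sqrt2\rho^{-1/N}$ with the following properties, where $d=\sqrt{\ell^2+r^2}$. At $(r,t)$ we have $\Psi=0$, $\Psi_t\ge0$, $X=\ell^2/d^2$ and $h\le NX$. At time $t$ we have $M\ge M_b$ on $[r,R]$. Moreover, at $(r,t)$,
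\begin{align}
\Psi_t&\le\frac{X^{N-1}}{r^2}\Big(\frac{F_t}W+C\kappa\Big)-\frac{\rho'}\rho Z &&\text{if } r>0,\label{rough}\\
\Psi_t&\le2(N-1)(1-\kappa)\frac{X^{N-1}}{d^2}\Big(\lambda\frac{v_b}v-1\Big)+CA-\frac{\rho'}\rho Z &&\text{if } r<R,\label{fine}
\end{align}
and
\begin{equation}\label{vb}
\frac{v_b}v\le1+C\omega(d),\qquad\omega(d)=\begin{cases}d&\text{if }N=3,\\ d^2\ln\frac{4R}d&\text{if }N\ge4.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
We assume $\rho(0)^{2/N}\ge2R^{-2}$ and proceed in five steps.

\medskip
\textbf{Step 1: the initial time.} At $t=0$ the right-hand side of \eqref{YX} does not depend on $\rho$. It is continuous on $[0,R]$ and strictly smaller than $J(0^+)$. Since $X\to0$ uniformly as $\rho(0)\to\infty$, we have $\Psi(\cdot,0)<0$ for $\rho(0)$ large.

\medskip
\textbf{Step 2: consequences of $\Psi\le0$.} Fix a time at which $\Psi\le0$ on $[0,R]$ and let $\xi=A^{-1}(Y)$, so that $\xi\le X$. We have $Y_\sigma=X^{N-1}-(N+2)Y$. By \eqref{odeA},
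\[ A'(\xi)\xi_\sigma\ge\xi^{N-1}-(N+2)A(\xi)=-2\xi(1-\xi)A'(\xi). \]
Therefore
\begin{equation}\label{zeta}
\zeta=\frac1{r^2}\Big(\frac1\xi-1\Big)\ \text{ is nonincreasing in } r,\qquad \zeta\ge\zeta(R)\ge\rho^{2/N}-R^{-2}\ge\tfrac12\rho^{2/N}.
\end{equation}
In particular $\xi\le1$, so $F\le\rho^qr^{N+2}$. As $M$ is increasing, $F(2r)\ge cr^{4-N}M(r)^q$ for $r\le R/2$. Hence $M\le C\rho r^N$ on $[0,R]$. By Lemma \ref{lemv} and $v\ge\Gamma(R)$, we get $|\nabla\ln v|=|g|/r\le C\rho$.

If $\Psi<0$ for all times and $\rho$ is bounded, the drift in \eqref{KS} is therefore bounded. Since the mass is conserved, the Moser--Alikakos iteration \cite{Ali79} bounds $u$ uniformly in time. This is case $1)$.

\medskip
\textbf{Step 3: the first contact.} Otherwise there is a first time $t>0$ at which $\max\Psi=0$. Let $r$ be a maximum point, so that $\Psi_t(r,t)\ge0$.

Suppose $r>0$. Then $\xi=X$ at $r$. We set $\ell^{-2}=\zeta(r)$, so that $X=\ell^2/d^2$ and $M(r)=M_b(r)$. By \eqref{zeta}, $\ell\le\sqrt2\rho^{-1/N}$, and $1/X(s)\le1/\xi(s)\le1+s^2/\ell^2$ for $s\ge r$. This means $M\ge M_b$ on $[r,R]$. From $X_\sigma=2X(\frac hN-1)$ and \eqref{odeA} we get
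\[ \Psi_\sigma+(N+2)\Psi=-2XA'(X)\Big(\frac hN-X\Big). \]
If $r=R$, then $\Psi_\sigma\ge0$ gives $h\le NX$. If $0<r<R$, then $\Psi_\sigma=0$ and $\Psi_{\sigma\sigma}\le0$ give
\begin{equation}\label{hh}
h=NX,\qquad h_\sigma\ge NX_\sigma=-2NX(1-X).
\end{equation}

Suppose $r=0$. Then $J(X(0))=\frac1{N+2}$, so $X(s)=1-x_1s^2+O(s^4)$ for some $x_1$. Since $Y(s)=\int_0^1\theta^{N+1}X(\theta s)^{N-1}d\theta$ and $A'(1)=\frac{N-1}{N+4}$, also $\xi(s)=1-x_1s^2+O(s^4)$. We set $\ell^{-2}=x_1=\zeta(0^+)$, and \eqref{zeta} gives the same conclusions on $\ell$ and $M$. The relations $\Psi=0$, $M/M_b=1$, $X=\ell^2/(\ell^2+s^2)$ and \eqref{hh} now hold at $s$ up to errors $O(s^4)$.

\medskip
\textbf{Step 4: the time derivative.} At a contact point with $r>0$,
\begin{equation}\label{Psit}
\Psi_t=X^{N-1}\frac{F_t}{r^2W}-\frac2NXA'\,\frac{M_t}M-\frac{\rho'}\rho Z.
\end{equation}
Let $g_b=n(1-X)=nr^2/d^2$. If $0<r<R$, then \eqref{eqM} and \eqref{hh} give
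\[ r^2\frac{M_t}M\ge-N(N+2)X(1-X)+\chi gNX=N\chi_*X(\lambda g-g_b). \]
If $r=R$, then $M_t=0$. Since $2\chi_*X^2A'=\frac q\beta\kappa X^{N-1}$ and $g$ is bounded, \eqref{rough} follows in both cases.

Let $0<r<R$. By \eqref{hh}, $D=\lambda a-g_b$ at $r$. We insert \eqref{ineqF} in \eqref{Psit} and obtain
\[ \Psi_t\le\frac q\beta\frac{X^{N-1}}{r^2}\Big((\lambda a-g_b)+\kappa(g_b-\lambda g)\Big)+CA-\frac{\rho'}\rho Z. \]
The bracket equals $(1-\kappa)(\lambda a-g_b)+\kappa\lambda(a-g)$, and $a-g\le Cr^2$. Also $a=g_bv_b/v$, because $M(r)=M_b(r)$, and $nq/\beta=2(N-1)$. This gives \eqref{fine}. If $r=0$, the same computation at a small radius $s$ has errors $O(s^2)$, and we let $s\to0$.

\medskip
\textbf{Step 5: the potential.} From $M_b(R)\le1$ and $\ell\le R$ we get
\begin{equation}\label{mb}
m_b\le(1+\ell^2/R^2)^{N/2}\le C.
\end{equation}
By Lemma \ref{lemv}, \eqref{green} and $M\ge M_b$ on $[r,R]$,
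\[ v_b(r)-v(r)\le\int_R^\infty M_bs^{1-N}ds+C\int_r^RM_bs^{3-N}ds\le C\omega(d)\,v_b(r). \]
Here we used $M_b(s)\le m_b\min(1,s^N/d^N)$ for $s\ge r$. If $C\omega(d)\le\frac12$, then $v_b\le2v$. Otherwise $d\ge c$, so $v_b\le C\le Cv$. In both cases \eqref{vb} follows.
\end{proof}

\begin{rmq}[The dimensions $N\ge7$]\label{remdim}
The inequality $\kappa<1$ makes \eqref{fine} useful: it says that extra mass outside $B_r$, which increases $v$, acts against concentration. For $N\ge7$, formula \eqref{kappa} shows that $\kappa\to\infty$ as $X\to0$, and this sign is lost.
\end{rmq}

\section{Conditions preventing blow-up and proof of Theorem \ref{thsub}}\label{nobu}

In each case we choose $\rho(t)$ so that $\Psi_t<0$ at any contact point. Then case $1)$ of Proposition \ref{contact} holds.

\subsection{The subcritical case}

\begin{proof}[Proof of Theorem \ref{thsub}]
Here $0<\lambda<1$, and we take $\rho$ constant.

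\medskip
\noindent\textbf{Claim 1:} there is $X_0\in(0,1)$, independent of $\rho$, such that no contact point has $X\le X_0$.

At such a point $r>0$. Let $I=\int_0^rW\,d\sigma$. Integrating $W_\sigma=(qh-n)W$ gives
\[ \int_0^rW(\lambda a-D)\,d\sigma=\int_0^rW(n-\beta h)\,d\sigma=\frac nqI-\frac\beta qW(r). \]
By Young's inequality, $\lambda a-D\le\frac n{2q}+C(D^2+\lambda(1-\lambda)a^2)$. So the integral in \eqref{ineqF} is at least $cI-CW(r)$. Moreover $D(r)\le C$, since $h(r)\le N$. For any $r_1>0$ we also have $F\le r_1^2I+C(r_1)W(r)$, because $M$ is increasing. Taking $r_1$ small we find
\begin{equation}\label{FI}
F_t\le CW(r)-cI.
\end{equation}

Let $f(\theta)=(M(\theta r)/M(r))^q\in[0,1]$ and fix $\varepsilon\in(0,1)$. By \eqref{YX} and $\Psi=0$, for $X$ small enough
\[ \int_0^1\theta^{3-N}f\,d\theta=J(X)\ge\int_\varepsilon^1\theta^{3-N}d\theta. \]
Since $(\theta^{-2}-\varepsilon^{-2})(f-\mathbf 1_{\theta>\varepsilon})\ge0$, it follows that
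\[ \frac I{W(r)}=\int_0^1\theta^{1-N}f\,d\theta\ge\int_\varepsilon^1\theta^{1-N}d\theta. \]
Thus $I/W(r)\to\infty$ as $X\to0$. By \eqref{FI} and \eqref{rough}, $\Psi_t<0$ when $X\le X_0$, which is impossible.

\medskip
\noindent\textbf{Claim 2:} for $\rho$ large, no contact point has $X\ge X_0$.

At such a point $d^2\le\ell^2/X_0$, which tends to $0$ as $\rho\to\infty$. In particular $r<R$, and $\lambda v_b/v-1\le-\frac12(1-\lambda)$ by \eqref{vb}. By \eqref{fine} and Lemma \ref{lemA}(i), $\Psi_t\le-cX_0^{N-1}d^{-2}+C<0$, which is again impossible.

\medskip
Hence $u$ is bounded on $[0,T)$, and so $T=\infty$.
\end{proof}

\subsection{The critical case in dimension three}

\begin{proof}[Proof of Theorem \ref{thcrit3} for $R<R^*$]
Here $\lambda=1$, $q=\frac43$, $q/\beta=4$ and $H>0$. By \eqref{green3}, $\Gamma(s)\ge\frac1s+H$. We take $\rho$ constant and large, and consider a contact point. By Lemma \ref{lemv} and \eqref{mb},
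\[ v(r)\ge H+\frac1R+\int_r^R\frac{M_b}{s^2}\,ds\ge v_b(r)+H+\frac{1-m_b}R\ge v_b(r)+\frac H2. \]
Since $v_b\le C/d$, this gives $1-v_b/v\ge cd$. If $r<R$, then \eqref{fine} and Lemma \ref{lemA} yield $\Psi_t\le X^2(C-c/d)$. So there is $d_0>0$, independent of $\rho$, such that $d\ge2d_0$ at any contact point.

For $\rho$ large we therefore have $r\ge d_0$, and $X\to0$ as $\rho\to\infty$. Let $f$ be as in Claim 1. It is increasing, $f\le1$, and $\int_0^1f=J(X)\to1$. Hence, for fixed $r_1\in(0,d_0)$, we have $M(r_1)/M(r)\to1$ as $\rho\to\infty$, uniformly over contact points.

By \eqref{ineqF} at $r_1$ and $a(r_1)\le(1+Hr_1)^{-1}$,
\[ F_t(r_1)\le q(Wh)(r_1)-\frac{4H}{1+Hr_1}M(r_1)^q+Cr_1M(r)^q. \]
By \eqref{eqM} and an integration by parts,
\begin{align*}
F_t(r)-F_t(r_1)&=q\big[Wh\big]_{r_1}^r+q\int_{r_1}^rWh\,(\chi g-2-\beta h)\,d\sigma\\
&\le q\big[Wh\big]_{r_1}^r+\frac C{r_1}\big(M(r)^q-M(r_1)^q\big).
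\end{align*}
We add these inequalities and use $h(r)\le3X\to0$. Choosing first $r_1$ small and then $\rho$ large, we get $F_t(r)\le-2HM(r)^q=-2HrW(r)$. Since $\kappa\le5X$, inequality \eqref{rough} gives $\Psi_t<0$. So there is no contact point, and $u$ is global and bounded.
\end{proof}

\subsection{The critical case in dimensions $4\le N\le6$}

\begin{proof}[Proof of global existence in Theorem \ref{thcrit4}]
Suppose that $T<\infty$. In this proof the constants may depend on $u_0$ and $T$, but not on $\rho$. Since $g\ge-Cr^2$ and $M_r\ge0$, the function $U=M/r^N$ satisfies
\[ U_t\ge U_{rr}+\frac{N+1}rU_r-C(rU_r+NU),\qquad U(R,t)=R^{-N}. \]
The maximum principle in $\R^{N+2}$ gives $U\ge c$ on $[0,T)$. Hence $\ln\frac2X\le C\ln\rho$ for $\rho$ large. By Lemma \ref{lemA}(iii), at a contact point
\[ X^{N-1}\le CZ,\qquad A\le CZ\ln\rho. \]

If $r=R$, then \eqref{rough} and \eqref{ineqF} give $\Psi_t\le CX^{N-1}+CA-\frac{\rho'}\rho Z$. Let $r<R$. The first term in \eqref{fine} is nonpositive unless $v_b(r)>v(r)$. In that case $\rho\ell^2/n=v_b(0)>\Gamma(R)$, so $d\ge c\rho^{-1/2}$, and by \eqref{vb} this term is at most $CX^{N-1}\ln\rho$. In all cases
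\[ \Psi_t\le\Big(C\ln\rho-\frac{\rho'}\rho\Big)Z. \]
We choose $\rho$ to solve $\rho'=2C\rho\ln\rho$, with $\rho(0)$ large. Then there is no contact point. Since $\rho$ is bounded on $[0,T)$, so is $u$. This contradicts $T<\infty$.
\end{proof}

\section{Construction of blowing up solutions}\label{bu}

In this section $N\in\{3,4\}$.

\subsection{A nonlinear virial identity}

Let $y=M^{2/N}\in[0,1]$ and
\[ \psi(M)=(1-y)^{n/2},\qquad G(M)=\int_M^1\psi,\qquad E(y)=y^{\frac N2+1}(1-y)^{\frac n2-1}. \]
Because $N\le4$, the function $E$ is \emph{increasing} on $(0,1)$. We also set $\Phi(P)=P-n-n\ln\frac Pn\ge0$ for $P>0$.

Fix $r_1\in(0,R]$ and write $M_1=M(r_1,t)$ and $y_1=M_1^{2/N}$. For $0<r\le r_1$ let
\[ w(r)=\frac1n\int_0^{r_1}\max(r,s)^{-n}\,dM(s),\qquad k=\frac M{r^nw},\qquad P=\frac ky,\qquad D=\beta h-n+k. \]
Since $Mr^{-n}\le nw\le r^{-n}$ and $w_\sigma=-Mr^{-n}$, we have
\begin{equation}\label{kk}
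nM\le k\le n,\qquad k(r_1)=n,\qquad k_\sigma=k(h-n+k),\qquad D=(\ln P)_\sigma.
\end{equation}

\begin{prop}\label{virial}
For every $\chi>0$,
\begin{equation}\label{vir}
\int_0^{r_1}r\,\psi(M)M_t\,dr=\D+\int_0^{r_1}(\chi g-\chi_*k)\,\psi\,dM+(\psi M_\sigma)(r_1)-\frac1\beta E(y_1)\Phi\Big(\frac n{y_1}\Big),
\end{equation}
where
\[ \D=\frac1\beta\int_0^{r_1}\big(E(y)D^2+E'(y)\,y_\sigma\,\Phi(P)\big)d\sigma\ge0. \]
If $r_1=R$, the last two terms of \eqref{vir} are absent.
\end{prop}

\begin{proof}
By \eqref{eqM}, \eqref{key} and \eqref{kk}, the left-hand side of \eqref{vir} equals
\[ \frac1\beta\int_0^{r_1}\psi M\big(D_\sigma+(h-k)D\big)d\sigma+\int_0^{r_1}(\chi g-\chi_*k)\,\psi\,dM. \]
We have $(\psi M)_\sigma=\psi M\big(h-\frac{\beta yh}{1-y}\big)$. Using $\beta h=D+n-k$ and $k=yP$,
\[ \psi M\Big(\frac{\beta yh}{1-y}-k\Big)=E(y)(D+n-P). \]
Integrating by parts, the first integral is therefore
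\[ (\psi MD)(r_1)+\int_0^{r_1}E(y)\big(D^2+(n-P)D\big)d\sigma. \]
Now $D(r_1)=\beta h(r_1)$, $P(r_1)=n/y_1$ and $(n-P)D=-\Phi(P)_\sigma$. A second integration by parts gives \eqref{vir}. There is no contribution from $r=0$, where $P$ has a finite positive limit. If $r_1=R$, then near $R$ we have $1-y\ge c(t)(R-r)$ and $\Phi(P)=O((R-r)^2)$. So all integrals converge and the boundary terms vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thsuper}}

Take $r_1=R$ and let
\[ V(t)=\int_0^Rr\,G(M)\,dr=\frac12\int_0^Rr^2\psi\,dM. \]
If $u_0$ is $\delta$-concentrated, then $V(0)\le\delta/2$. By Lemma \ref{lemv} and \eqref{green}, $v\le(1+Cr^2)(w+\Gamma(R))$. Since $a=kw/v$ and $1/w\le nr^n/M$,
\[ g\ge a-Cr^2\ge k\Big(1-Cr^2-\frac{\Gamma(R)}w\Big)-Cr^2\ge k-C\frac rM. \]
As $g-k$ is bounded, this implies $g\ge k-C(r/M)^{1/3}$. By H\"older's inequality,
\[ \int_0^R\Big(\frac rM\Big)^{1/3}\psi\,dM\le(2V)^{1/6}\Big(\int_0^1M^{-2/5}dM\Big)^{5/6}. \]
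Proposition \ref{virial} and $k\ge nM$ now give
\[ V'\le-(\chi-\chi_*)\,n\int_0^1M\psi(M)\,dM+CV^{1/6}. \]
If $\delta$ is small, then $V'\le-c$ on $[0,T)$. Since $V\ge0$, we conclude that $T<\infty$. \qed

\subsection{End of the proof of Theorems \ref{thcrit3} and \ref{thcrit4}}

Let $\chi=\chi_*$, and assume either $N=4$, or $N=3$ and $R>R^*$. Put $\Lambda(s)=s^{-n}/n-\Gamma(s)$. By \eqref{green} and \eqref{green3}, as $s\to0$,
\begin{align*}
\Lambda&=|H|+O(s), & \gamma&=1+|H|s+O(s^2) &&\text{if }N=3,\\
\Lambda&=\tfrac14\ln\tfrac1s+O(1), & \gamma&=2+s^2\ln\tfrac1s+O(s^2) &&\text{if }N=4.
\end{align*}
Let $\Lambda_1=\inf_{(0,r_1]}\Lambda$. In both cases
\begin{equation}\label{gain}
\gamma(s)-n\ge s^2\ \text{ for small } s,\qquad K:=\tfrac14\Lambda_1r_1^{n-2}\to\infty\ \text{ as }r_1\to0.
\end{equation}

\textbf{Step 1: a weight adapted to the boundary.} Let $\mu=r^{N-1}\Gamma^\chi$, which is comparable to $r^{-3}$. Since $\chi n-N=2$, we have $(r\mu)'=-(2+\chi(\gamma-n))\mu$. Thus
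\[ r_1\mu(r_1)=R\mu(R)+2\int_{r_1}^R\mu\,dr+\chi\int_{r_1}^R(\gamma-n)\mu\,dr. \]
By \eqref{gain} the last integral tends to $+\infty$ as $r_1\to0$. So for each small $r_1$ there is $b>2$ with $b\int_{r_1}^R\mu\,dr<r_1\mu(r_1)$. We define
\[ \eta(r)=r\ \text{ on }[0,r_1],\qquad \eta(r)=\frac1{\mu(r)}\Big(r_1\mu(r_1)-b\int_{r_1}^r\mu\Big)\ \text{ on }[r_1,R]. \]
Then $\eta$ is continuous, it is positive on $(0,R]$, and
\begin{equation}\label{eta}
-\eta'+(\chi\gamma-N+1)\frac\eta r=b\quad\text{on }[r_1,R].
\end{equation}
Let $V(t)=\int_0^R\eta\,G(M)\,dr$. Since $V\ge\frac12r_1^2G(M_1)$, we have $M_1\to1$ as $V\to0$. Below, $o(1)$ refers to this limit with $r_1$ fixed.

\medskip
\textbf{Step 2: the outer region.} By the description of $g$ in the proof of Lemma \ref{lemv}, $g=\gamma+o(1)$ uniformly on $[r_1,R]$. We have $M_t=M_{rr}+(\chi g-N+1)M_r/r$, $\psi'\le0$ and $\psi(1)=0$. Integrating by parts and using \eqref{eta},
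\[ \int_{r_1}^R\eta\,\psi M_t\,dr\ge-(\psi M_\sigma)(r_1)+(b+o(1))\,G(M_1). \]
As $y_1\to1$, we have $G(M_1)\sim(1-y_1)^{N/2}$ and $\frac1\beta E(y_1)\Phi(n/y_1)\sim\frac N2(1-y_1)^{N/2}$. Adding \eqref{vir}, we obtain
\begin{equation}\label{Vprime}
-V'\ge\D+\chi\int_0^{r_1}(g-k)\,\psi\,dM+\Big(b-\frac N2+o(1)\Big)G(M_1),
\end{equation}
where $b-\frac N2>0$.

\medskip
\textbf{Step 3: the inner region.} For $r\le r_1$ and $V$ small, Lemma \ref{lemv} gives
\[ v\le\varphi\big(w-\Lambda_1M_1+\Gamma(r_1)(1-M_1)\big)\le(1+Cr^2)\big(w-\tfrac12\Lambda_1\big). \]
By \eqref{kk}, $k/w=k^2r^n/M\ge Mr^n$. Hence, for $r_1$ small,
\[ g\ge\frac{kw}v-Cr^2\ge k+\tfrac14\Lambda_1Mr^n-Cr^2\ge k+(KM-C)r^2, \]
with $C$ independent of $r_1$. Both $M$ and $r^2$ increase with $r$. So if $M_1\ge\frac12$, Chebyshev's integral inequality for the measure $\psi\,dM$ gives
\[ \int_0^{r_1}Mr^2\psi\,dM\ge c_0\int_0^{r_1}r^2\psi\,dM,\qquad c_0=\int_0^{1/2}M\psi(M)\,dM. \]
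By \eqref{gain} we may now fix $r_1$ so small that $c_0K\ge C+1$. Then
\[ \int_0^{r_1}(g-k)\,\psi\,dM\ge\int_0^{r_1}r^2\psi\,dM. \]
On the other hand, $V\le\frac12\int_0^{r_1}r^2\psi\,dM+CG(M_1)$. By \eqref{Vprime} there is $\delta_0>0$ such that
\begin{equation}\label{decay}
V'\le-cV-\D\qquad\text{whenever }V\le\delta_0.
\end{equation}

\medskip
\textbf{Step 4: concentration.} If $u_0$ is $\delta$-concentrated, then $V(0)\le C\delta$. For $\delta$ small, \eqref{decay} therefore holds on all of $[0,T)$. If $T<\infty$, the solution blows up. If $T=\infty$, then $V(t)\to0$, so $M(r,t)\to1$ for every $r>0$. The whole mass then concentrates at the origin, and $u$ is again unbounded. This completes the proof of Theorem \ref{thcrit3}. For $N=4$ we know from Section \ref{nobu} that $T=\infty$, and only \eqref{bubble} remains to be proved.

\medskip
\textbf{Step 5: the profile.} Let $T=\infty$. By \eqref{decay}, $\int_0^\infty\D\,dt<\infty$, so $\D(t_j)\to0$ for some $t_j\to\infty$. At these times $\int E'(y)\Phi(P)\,dy\to0$. Hence there are radii $s_j$ with $y(s_j)\in[\frac14,\frac12]$ and $P(s_j)\to n$, and $s_j\to0$ by Step 4. By \eqref{kk},
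\[ (\ln P)_\sigma=D,\qquad (\ln y)_\sigma=\frac2n(D+n-yP),\qquad \int_0^{r_1}E(y)D^2d\sigma\to0. \]

Consider an interval of bounded length in the variable $\sigma=\ln r$, containing $\ln s_j$, on which $y$ stays in a fixed compact subset of $(0,1)$. There $D\to0$ in $L^2$, so $P\to n$ uniformly. By Gronwall's lemma, $y$ is then uniformly close to the solution of $y_\sigma=2y(1-y)$ with the same value at $s_j$. That solution is $r^2/(\ell_j^2+r^2)$, for some $\ell_j\in[s_j,2s_j]$, and it stays in a compact subset of $(0,1)$ on bounded intervals. By continuation, the approximation holds on every bounded interval around $\ln s_j$. Since $M$ is monotone with values in $[0,1]$,
\[ M(\ell_jz,t_j)\to\frac{z^N}{(1+z^2)^{N/2}}\qquad\text{uniformly for }0\le z\le R/\ell_j. \]
This is \eqref{bubble}, and Theorem \ref{thcrit4} is proved. \qed

\begin{rmq}[The dimensions $N=3$ and $N\ge5$]
Step 5 also applies to the solutions of Theorem \ref{thcrit3}: either they blow up in finite time or they satisfy \eqref{bubble}. Identity \eqref{vir} holds in every dimension. For $N\ge5$, however, $E$ decreases near $y=1$, and our argument no longer gives the sign of $\D$.
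\end{rmq}

\end{document}
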